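\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Characteristic Operators and Non-Analytic Branches of Periodic Solutions of Delay Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a negative answer to the question whether branches of periodic solutions of analytic delay differential equations are analytic. For every scalar equation of Mackey--Glass type with entire, non-affine feedback, we prove that the ratio of period to delay is constant along any analytic branch. As a consequence, the branch of slowly oscillating solutions of Wright's equation is nowhere analytic, and the Poincar\'e--Lindstedt series of $\dot x(t)=-\alpha\phi(x(t-1))$, with $\phi$ entire, converges if and only if $\phi$ is odd. We also determine the regularity that remains. For every analytic system with one delay, the $j$th derivative of a nondegenerate branch is at most $C^{j+1}(j!)^2/(\log j)^j$, and this bound is optimal. Finally, we construct entire systems whose periodic solutions have a prescribed compact set of periods, for instance a Cantor set.
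\end{abstract}

\section{Introduction}\label{sec:intro}
Much of bifurcation theory consists of following a periodic orbit while a parameter is varied. For an ordinary differential equation
\begin{equation}\tag{ODE}
\dot x(t)=g(x(t),\lambda)
\end{equation}
with real-analytic $g$, this can be done within the analytic category, because Poincar\'e maps are analytic. A nondegenerate periodic orbit lies on an analytic branch. At a Hopf point, the expansion of the branch in powers of the amplitude, known as the \emph{Poincar\'e--Lindstedt series}, converges \cite{Hopf}. Near a degenerate orbit, the periodic orbits form a real-analytic set, so their periods fill finitely many points and intervals. Structure of this kind is the basis of analytic global bifurcation theory \cite{BT}.

Now consider the delay differential equation
\begin{equation}\tag{DDE}\label{DDE}
\dot x(t)=G(x(t),x(t-1),\lambda),
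\end{equation}
where $x(t)\in\R^n$, $\lambda\in\R$ and $G$ is real-analytic. Time is scaled so that the delay is one, and a varying delay is absorbed in $\lambda$. The best studied examples are the scalar equations of Mackey--Glass type
\begin{equation}\tag{MG}\label{MG}
\dot x(t)=a(\lambda)x(t)+f(x(t-1),\lambda).
\end{equation}
They include the equations of Nicholson, Lasota--Wa\.zewska and Ikeda, and Wright's equation
\begin{equation}\tag{W}\label{W}
\dot x(t)=-\alpha\,(e^{x(t-1)}-1).
\end{equation}
Periodic solutions of \eqref{DDE} are analytic in $t$, as shown by Wright \cite{Wright} for \eqref{W} and by Nussbaum \cite{N73} in general. Their dependence on $\lambda$ is more delicate. Rescaling the period to $2\pi$ turns the delay into an unknown, and translation does not depend analytically on the shift in any of the usual function spaces. The available methods therefore give only smooth branches \cite{HVL,Sieber,AS}.

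Mallet-Paret \cite{MP} lists the analyticity of solution branches among the open questions on equations of Mackey--Glass type. A local form of the question is whether the Poincar\'e--Lindstedt series, which has been used for delay equations since \cite{Morris,CF}, converges. The closest result we know of is due to Mallet-Paret and Nussbaum \cite{MPN}, who show that solutions can fail to be analytic in \emph{time} when the delay is variable. To our knowledge, nothing beyond $C^\infty$-smoothness has been proved for general branches with a constant delay, and no non-analytic branch has been exhibited.

We express nondegeneracy in the language of the recent work of Lentjes and de Wolff \cite{LdW}, which extends the characteristic matrices of \cite{KVL} to periodic equations. They replace the spectral problem in the state space by a \emph{characteristic operator} acting on periodic functions. For a periodic solution $x(t)=u(\omega t)$ of \eqref{DDE}, it reads
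\begin{equation}\label{Delta}
(\Delta(z)q)(\theta)=\omega q'(\theta)+zq(\theta)-A_0(\theta)q(\theta)-e^{-z}A_1(\theta)q(\theta-\omega),
\end{equation}
where $q$ is $2\pi$-periodic and $A_0,A_1$ are the derivatives of $G$ in its first two arguments along the solution. They use that $\Delta$ is holomorphic in the spectral parameter $z$. We also work with periodic functions, but make the \emph{frequency} $\omega$ complex. The delay then multiplies the $k$th Fourier mode by $e^{-ik\omega}$, which competes with the factor $ik\omega$ from the derivative once $|\im\omega|$ is of order $\log|k|/|k|$. This competition destroys analyticity, and it also determines how much regularity survives. Our results are as follows.

\textbf{1) Rigidity.} If $f$ is entire and not affine in its first argument, then every analytic branch of \eqref{MG} has constant frequency (Theorem~\ref{thm:main}). No genericity or smallness is assumed. In particular, the branch of slowly oscillating solutions of \eqref{W} is nowhere analytic (Corollary~\ref{cor:wright}).

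\textbf{2) Divergence.} For $\dot x(t)=-\alpha\phi(x(t-1))$ with $\phi$ entire, the Poincar\'e--Lindstedt series converges if and only if $\phi$ is odd (Theorem~\ref{thm:odd}). For the original Mackey--Glass equation, whose feedback is not entire, it diverges for almost every exponent (Theorem~\ref{thm:mg}).

\textbf{3) Optimal regularity.} Nondegenerate branches of \eqref{DDE} have derivatives of size at most $C^{j+1}(j!)^2/(\log j)^j$, and this cannot be improved (Theorem~\ref{thm:reg} and Proposition~\ref{prop:sharp}).

\textbf{4) Loss of analytic structure.} Every compact subset of $[1,3]$ is the set of frequencies of an entire delay equation (Corollary~\ref{cor:periods}).

\subsection{Challenges and overview}
The first challenge is to prove non-analyticity for a \emph{given} equation. In a linear model, resonances at complex frequencies produce poles that accumulate on the real axis. For a nonlinear equation there seems to be no way to show directly that their residues are nonzero. In Section~\ref{sec:rigid} we avoid residues altogether. At a non-real frequency, integrating the equation forward in time moves the solution in the imaginary direction, so the solution extends to a half-plane. Hartogs' phenomenon transfers this extension back to real frequencies. An argument in the style of Nevanlinna theory then excludes entire periodic solutions.

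The second challenge is to pass from a frequency that is not constant to one that is nowhere locally constant. At a fixed frequency, the problem is analytic and $\Delta(0)$ is a Fredholm operator. This gives the required alternative in Section~\ref{sec:branches}.

The third challenge is that $\Delta$ is not even defined for complex $\omega$. In Section~\ref{sec:reg} we truncate the delayed term after $K$ modes and show that the resulting operators remain close to $\Delta$ up to distance $\log K/(2K)$ from the real axis. Section~\ref{sec:appl} contains the applications, and Section~\ref{sec:concl} lists what remains open. Four classical tools are stated in Appendix~\ref{app}.

\section{Characteristic operators along branches}\label{sec:branches}

\subsection{Branches and nondegeneracy}
Let $\T=\R/2\pi\Z$. We write $\hat u_k$ for the Fourier coefficients of a function $u$ on $\T$, and $S_\omega u=u(\cdot-\omega)$. The function $x(t)=u(\omega t)$ solves \eqref{DDE} if and only if
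\begin{equation}\label{Phi}
\Phi(u,\omega,\lambda):=\omega u'-G(u,S_\omega u,\lambda)=0.
\end{equation}
By a \emph{solution} we mean a triple $(u,\omega,\lambda)$ satisfying \eqref{Phi}, with $u\in C^1(\T,\R^n)$ nonconstant and $\omega>0$. Its \emph{rotations} are the solutions $(S_\tau u,\omega,\lambda)$ with $\tau\in\R$.

\begin{definition}\label{def:branch}
A \emph{branch} is a continuous map $s\mapsto(u_s,\omega_s,\lambda_s)\in C(\T,\R^n)\times\R^2$, defined on an open interval, whose values are solutions. It is \emph{analytic} if this map is real-analytic, and \emph{isochronous} if $\omega_s$ is constant. It is \emph{simple} if the following hold:
\begin{enumerate}
\item Each $u_s$ has minimal period $2\pi$, and solutions at distinct $s$ are not rotations of each other.
\item For each $s_0$ and each neighbourhood $J$ of $s_0$, every solution sufficiently close to the one at $s_0$ is a rotation of the solution at some $s\in J$.
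\end{enumerate}
A simple branch is \emph{nowhere analytic} if every analytic branch that is contained in it up to rotations consists of rotations of a single solution. \hfill$\lozenge$
\end{definition}

The last notion does not depend on the parametrization or on a choice of phase. By \eqref{Phi}, every branch is also continuous with values in $C^1(\T,\R^n)$. We need a uniform version of the theorem in \cite{N73}.

\begin{lemma}\label{lem:strip}
Along a compact part of a branch, the functions $u_s$ extend holomorphically to a common strip $|\im\theta|\le\rho$, where they are uniformly bounded.
\end{lemma}
\begin{proof}
Put $x(t)=u_s(\omega_st)$. The sequence $X(t)=(x(t+m))_{m\in\Z}$ solves the ordinary differential equation $\dot X_m=G(X_m,X_{m-1},\lambda_s)$ in $\ell^\infty(\Z,\C^n)$. Its right-hand side is holomorphic and bounded on a ball around $X(t)$, with radius and bound independent of $t$ and $s$. The claim follows from Cauchy's existence theorem.
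\end{proof}

\begin{remark}\label{rem:phase}
It makes no difference if analyticity is required in the state space instead. Suppose that $\lambda_s$ and the initial segment $x_s|_{[-1,0]}\in C([-1,0],\R^n)$ of $x_s(t)=u_s(\omega_st)$ are analytic in $s$. By the method of steps, $x_s(t)$ is bounded and holomorphic in $s$ near a given $s_0$, uniformly for $t\ge 0$ in a compact interval. By Lemma~\ref{lem:strip} and Lemma~\ref{lem:bernstein}, it is jointly analytic in $t>0$ and $s$. The period $T$ solves $x_s(t_0+T)=x_s(t_0)$. Choosing $t_0$ and a component with nonzero time derivative, the implicit function theorem shows that $T$ is analytic in $s$. Hence the branch is analytic. \hfill$\lozenge$
\end{remark}

The map $\Phi:C^1(\T,\R^n)\times\R^2\to C(\T,\R^n)$ is of class $C^1$ on its domain, and it is analytic in $(u,\lambda)$ for fixed $\omega$. At a solution, its derivatives are expressed by the characteristic operator \eqref{Delta}:
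\begin{equation}\label{deriv}
D_u\Phi=\Delta(0),\qquad \partial_\omega\Phi=u'+A_1S_\omega u'=\Delta'(0)u',\qquad \Delta(0)u'=0 .
\end{equation}
The operator $\Delta(0)$ is a compact perturbation of $\omega\,d/d\theta$, so it is Fredholm of index zero. We call a solution \emph{nondegenerate} if $\Delta(0)$ has one-dimensional kernel and $\Delta'(0)u'$ is not in its range. This says that $0$ is an algebraically simple characteristic value of $\Delta$. By \cite[Section 4.1]{LdW}, the characteristic values are the Floquet exponents, with the same multiplicities, so this is the usual notion.

\begin{lemma}\label{lem:ift}
Let $(u_*,\omega_*,\lambda_*)$ be nondegenerate, and let $\ell$ be a bounded functional on $C(\T,\R^n)$ with $\ell(u_*')\ne0$. Then the operator
\begin{equation}\label{bordered}
\mathcal L(q,\varpi):=\big(\Delta(0)q+\varpi\Delta'(0)u_*',\ \ell(q)\big)
\end{equation}
is invertible. The nearby solutions with $\ell(u)=\ell(u_*)$ form a $C^1$-branch parametrized by $\lambda$, which is simple if $u_*$ has minimal period $2\pi$. If this branch is isochronous, then it is analytic.
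\end{lemma}
\begin{proof}
The operator $\mathcal L$ is Fredholm of index zero, and it is injective by nondegeneracy. By \eqref{deriv}, the implicit function theorem gives the branch. Every nearby solution satisfies $\ell(u)=\ell(u_*)$ after a small rotation, which gives simplicity. Finally, the map
\[
(u,\varpi,\lambda)\mapsto\big(\Phi(u,\omega_*,\lambda)+\varpi\Delta'(0)u_*',\ \ell(u-u_*)\big)
\]
is analytic, and its derivative in $(u,\varpi)$ is $\mathcal L$. Its zeros near $(u_*,0,\lambda_*)$ therefore form an analytic graph over $\lambda$. If the branch is isochronous, this graph is $\lambda\mapsto(u_\lambda,0)$. The same argument applies at every point of the branch.
\end{proof}

We call a branch \emph{regular} if it is parametrized by $\lambda$, consists of nondegenerate solutions, and satisfies $\ell(u_\lambda)=\mathrm{const}$ and $\ell(u_\lambda')\neq0$ for some $\ell$.

\subsection{Level sets of the frequency}
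The next result does not require nondegeneracy.

\begin{proposition}\label{prop:level}
A simple branch is either isochronous, or every level set of $s\mapsto\omega_s$ is discrete.
\end{proposition}
\begin{proof}
Let $s_0$ be a non-isolated point of a level set $\{s:\omega_s=\omega_*\}$, and choose $\ell$ with $\ell(u_{s_0}')\ne0$. Let $\mathcal Z$ be the set of pairs $(u,\lambda)$ near $(u_{s_0},\lambda_{s_0})$ with $\Phi(u,\omega_*,\lambda)=0$ and $\ell(u)=\ell(u_{s_0})$. Since $\omega_*$ is fixed, these equations are analytic. Since $\Delta(0)$ is Fredholm, Lyapunov--Schmidt reduction identifies $\mathcal Z$ with a real-analytic subset of some $\R^m$. After small rotations, the solutions in the level set near $s_0$ belong to $\mathcal Z$. Hence $(u_{s_0},\lambda_{s_0})$ is not isolated in $\mathcal Z$.

By Lemma~\ref{lem:curve}, there is an injective analytic arc $\gamma:(-\eps,\eps)\to\mathcal Z$ with $\gamma(0)=(u_{s_0},\lambda_{s_0})$. By simplicity, $\gamma(r)$ is a rotation of the solution at a unique parameter $s(r)$, which depends continuously on $r$. Distinct points of $\mathcal Z$ are not rotations of each other: the angle would be small because $u_{s_0}$ has minimal period $2\pi$, and then zero by the condition on $\ell(u)$. Thus $r\mapsto s(r)$ is injective, and its image is a neighbourhood of $s_0$. The non-isolated points of the level set therefore form an open set. This set is also closed, so it is empty or the whole interval.
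\end{proof}

\section{Rigidity of analytic branches}\label{sec:rigid}
In this section, we consider
\begin{equation}\label{affine}
\dot x(t)=A(\lambda)x(t)+f(x(t-1),\lambda),
\end{equation}
where the matrix $A(\lambda)$ and the map $f(y,\lambda)$ are holomorphic for $y\in\C^n$ and $\lambda$ in a complex neighbourhood of a real interval, and are real for real arguments.

\subsection{Continuation to complex frequencies}

\begin{proposition}\label{prop:entire}
If an analytic branch of \eqref{affine} is not isochronous, then every $u_s$ extends to an entire function.
\end{proposition}
\begin{proof}
Fix $s_0$. The branch extends to a bounded holomorphic map from a disc centered at $s_0$ into $C(\T,\C^n)\times\C^2$.

\textbf{Step 1: joint holomorphy.} The Fourier coefficients $\hat u_k(s)$ are holomorphic and uniformly bounded on this disc. By Lemma~\ref{lem:strip}, they decay exponentially in $|k|$, uniformly on a real segment through $s_0$. By Lemma~\ref{lem:two}, they decay exponentially on a smaller disc $D$ centered at $s_0$. Hence there is $\rho>0$ such that $u(\theta,s)=u_s(\theta)$ is holomorphic and bounded for $|\im\theta|<\rho$ and $s\in D$. Shrink $D$ so that $\omega_s\neq0$ and $|\im\omega_s|<\rho/2$ on $D$. By the identity theorem,
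\begin{equation}\label{cplx}
\omega_s\,\partial_\theta u(\theta,s)=A(\lambda_s)u(\theta,s)+h(\theta,s),\qquad h(\theta,s):=f\big(u(\theta-\omega_s,s),\lambda_s\big),
\end{equation}
holds for $|\im\theta|<\rho/2$ and $s\in D$.

\textbf{Step 2: extension to a half-plane.} The function $\omega_s$ is not constant on $D$, and $\omega_{s_0}$ is real. By the open mapping theorem, there are a disc $D_+\subset D$ and $\delta>0$ with $\im\omega_s>\delta$ on $D_+$. Suppose that $u$ is holomorphic for $-\rho<\im\theta<b$ and $s\in D_+$, where $b\ge\rho$. Then \eqref{cplx} persists for $-\rho/2<\im\theta<b$. Since $f$ is entire in $y$, the function $h$ is holomorphic on the larger set $-\rho/2<\im\theta<b+\delta$, $s\in D_+$. The formula
\[
u(\theta,s)=e^{\theta A(\lambda_s)/\omega_s}u(0,s)+\frac1{\omega_s}\int_0^\theta e^{(\theta-\sigma)A(\lambda_s)/\omega_s}h(\sigma,s)\,d\sigma
\]
extends $u$ to that set. By induction, $u$ is holomorphic on $\{\im\theta>-\rho\}\times D_+$, and it remains $2\pi$-periodic in $\theta$.

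\textbf{Step 3: return to real frequencies.} Fix a closed disc $E\subset D_+$. Shifting the contour in the Fourier integral to $\im\theta=b$ gives $\sup_E|\hat u_{-k}|\le M_be^{-bk}$ for all $b>0$ and $k\ge0$. Moreover, the coefficients are uniformly bounded on $D$. By Lemma~\ref{lem:two}, there is $\vartheta>0$, independent of $b$ and $k$, such that
\[
|\hat u_{-k}(s_0)|\le M_b'\,e^{-\vartheta bk}.
\]
As $b$ is arbitrary, $\hat u_{-k}(s_0)$ decays faster than every exponential. Since $u_{s_0}$ is real, so does $\hat u_k(s_0)$. Hence $u_{s_0}$ is entire.
\end{proof}

\subsection{Absence of entire periodic solutions}
The next proof adapts the classical estimate of the logarithmic derivative \cite{Hayman} to horizontal lines. Nevanlinna theory has been applied to delay equations before, see for instance \cite{HK}. Here no growth assumption is needed, because a real shift does not change averages over a real period.

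\begin{proposition}\label{prop:noentire}
Let $a\in\C$ and let $f:\C\to\C$ be entire and not affine. Then every entire solution of $\dot x(t)=ax(t)+f(x(t-1))$ with a real period $T>0$ is constant.
\end{proposition}
\begin{proof}
Suppose that $x$ is not constant. For a continuous $T$-periodic function $h$ on $\C$, put
\[
\langle h\rangle(b):=\frac1{2T}\int_0^T\big[h(t+ib)+h(t-ib)\big]\,dt .
\]
If $U:\C\to\R$ is smooth and $\nabla^2$ denotes the Laplacian, then
\begin{equation}\label{convex}
\langle U(x)\rangle''=\big\langle(\nabla^2U)(x)\,|\dot x|^2\big\rangle .
\end{equation}
If $U$ is subharmonic, the even function $\langle U(x)\rangle$ is thus convex and bounded below. Let $L(w):=\log(1+|w|^2)$. Constants below do not depend on $b$.

We first bound $\langle L(f(x))\rangle$ from below. Since $f$ is not affine, it takes almost every value at least twice, by Picard's theorem or by counting the degree. Therefore
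\[
\int_\C\nabla^2(L\circ f)=\int_\C\frac{4|f'|^2}{(1+|f|^2)^2}\ge2\int_\C\frac{4}{(1+|w|^2)^2}=8\pi .
\]
Choose a smooth compactly supported function $m$ with $0\le m\le\nabla^2(L\circ f)$ and $\int m=6\pi$, and let $U:=\frac1{2\pi}\log|\cdot|*m$. Then $U-\frac32L$ is bounded and $L\circ f-U$ is subharmonic. Hence
\begin{equation}\label{lower}
\langle L(f(x))\rangle\ge\tfrac32\langle L(x)\rangle-C .
\end{equation}

We next bound the same quantity from above. Let $P$ be the smooth radial solution of $\nabla^2P=(1+|w|^2)^{-5/4}$ with $P(0)=0$. Then $rP'(r)=2-2(1+r^2)^{-1/4}$, so $0\le P\le CL$. Put $W:=\langle P(x)\rangle$ and $Q:=|\dot x|^2(1+|x|^2)^{-5/4}$, so that $W''=\langle Q\rangle>0$ by \eqref{convex}. The equation gives
\[
1+|f(x(t-1))|^2=1+|\dot x(t)-ax(t)|^2\le C\,(1+|x(t)|^2)^{5/4}\,(1+Q(t)).
\]
We take logarithms and average. The averages are invariant under $t\mapsto t-1$, so Jensen's inequality yields
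\begin{equation}\label{upper}
\langle L(f(x))\rangle\le\tfrac54\langle L(x)\rangle+\log(1+W'')+C .
\end{equation}
By \eqref{lower} and \eqref{upper}, we have $\log(1+W'')\ge cW-C$ for some $c>0$. Since $W$ is even and strictly convex, $W'>0$ for $b>0$ and $W\to\infty$. Hence $W''\ge W^2$ for large $b$, and then $(W')^2\ge\frac23W^3-C$. This forces $W$ to blow up at a finite $b$, which is impossible for an entire $x$.
\end{proof}

\begin{theorem}\label{thm:main}
Consider \eqref{MG} under the assumptions made on \eqref{affine}, and suppose that $f(\cdot,\lambda)$ is not affine for any $\lambda$ in the parameter interval. Then the following statements hold:
\begin{enumerate}
\item Every analytic branch is isochronous.
\item Every simple branch is either isochronous or nowhere analytic.
\item A regular branch is analytic if and only if it is isochronous.
\end{enumerate}
\end{theorem}
\begin{proof}
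The first statement follows from Propositions~\ref{prop:entire} and~\ref{prop:noentire}. For the second, take a simple branch that is not isochronous, and an analytic branch contained in it up to rotations. The latter has constant frequency. Its points therefore correspond, continuously, to parameters $s$ in one level set of $\omega_s$. This level set is discrete by Proposition~\ref{prop:level}, so $s$ is constant. The third statement follows from the first and Lemma~\ref{lem:ift}.
\end{proof}

\begin{remark}
The equation has to be scalar and affine in $x(t)$. The planar system $\dot\zeta(t)=i\lambda e^{i\lambda}|\zeta(t-1)|^2\zeta(t-1)$ has the analytic branch $\zeta(t)=e^{i\lambda t}$. By the addition theorem for the Jacobi functions with modulus $\kappa$, the function $x(t)=\operatorname{sn}(\lambda t)$ solves
\[
\dot x(t)=\frac{\lambda}{\operatorname{sn}\lambda}\Big[\operatorname{cn}\lambda\,\operatorname{dn}\lambda\;x(t)-\big(1-\kappa^2\operatorname{sn}^2\!\lambda\;x(t)^2\big)x(t-1)\Big].
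\]
Neither branch is isochronous. \hfill$\lozenge$
\end{remark}

\section{Optimal regularity of branches}\label{sec:reg}

\subsection{Truncation of the characteristic operator}
We return to the general equation \eqref{DDE} and approximate a branch by functions that are holomorphic on shrinking domains. Approximations of this kind are a familiar route to Gevrey estimates, see for example \cite{BdlL}.

\begin{theorem}\label{thm:reg}
Every regular branch $w(\lambda)=(u_\lambda,\omega_\lambda)$ of \eqref{DDE} is smooth. On each compact parameter interval, there is a constant $C$ such that
\begin{equation}\label{gevrey}
\|\partial_\lambda^ju_\lambda\|_\infty+|\partial_\lambda^j\omega_\lambda|\le C^{j+1}\frac{(j!)^2}{(\log(j+2))^j},\qquad j\ge0 .
\end{equation}
\end{theorem}
\begin{proof}
We work on a slightly larger compact interval. All constants are independent of the integer $K$ and of the base point $\lambda_0$ introduced below.

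\textbf{Step 1: function spaces.} By Lemma~\ref{lem:strip}, we can choose $\rho>0$ such that $(u_\lambda,S_{\omega_\lambda}u_\lambda,\lambda)$ maps the strip $|\im\theta|\le3\rho$ into a fixed compact set near which $G$ is holomorphic. Let $H^m$ be the complex Hilbert space with norm
\[
\|u\|_m^2:=\sum_k(1+k^2)^me^{2\rho|k|}|\hat u_k|^2 .
\]
The norm of $H^1$ is equivalent to the sum of the first Sobolev norms on the lines $\im\theta=\pm\rho$. Hence $H^1$ is a Banach algebra. Substitution into $G$ is holomorphic, with bounded derivatives, on balls of a fixed radius around $(u_\lambda,S_{\omega_\lambda}u_\lambda,\lambda)$ in $H^1\times H^1\times\C$.

Let $\Pi_K$ be the projection onto the modes $|k|\le K$. The map $\lambda\mapsto u_\lambda$ is continuous into $H^3$, and
\begin{equation}\label{tail}
\|(I-\Pi_K)u_\lambda\|_1\le Ce^{-\rho K}.
\end{equation}
The operator $\mathcal L_\lambda:H^2\times\C\to H^1\times\C$ from \eqref{bordered} is Fredholm of index zero, injective and continuous in $\lambda$. Hence $\|\mathcal L_\lambda^{-1}\|\le C_0$. By the implicit function theorem for real frequencies, $w$ is of class $C^1$, and thus Lipschitz, with values in $H^2\times\C$.

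\textbf{Step 2: the truncated problem.} Let $\ell_*$ be the constant value of $\ell(u_\lambda)$. For $v=(u,\omega)$, define
\[
\Phi_K(v,\lambda):=\big(\omega u'-G(u,S_\omega\Pi_Ku,\lambda),\ \ell(u)-\ell_*\big),\qquad \delta_K:=\frac{\log K}{2K}.
\]
The operator $S_\omega\Pi_K$ is entire in $\omega$. Fix a real $\lambda_0$, write $w(\lambda_0)=(u_0,\omega_0)$, and consider complex $(v,\lambda)$ with $\|v-w(\lambda_0)\|\le\delta_K$ and $|\lambda-\lambda_0|\le\delta_K$. For $|k|\le K$, we have $|e^{-ik\omega}|\le K^{1/2}$ and $|e^{-ik\omega}-e^{-ik\omega_0}|\le|k|\,\delta_KK^{1/2}$. Therefore
\begin{align*}
\|S_\omega\Pi_K-S_{\omega_0}\|_{H^2\to H^1}&\le\eta_K:=\delta_KK^{1/2}+K^{-1},\\
\|S_\omega\Pi_Ku'-S_{\omega_0}u_0'\|_1&\le\delta_KK^{1/2}+\eta_K\|u_0\|_3 ,
\end{align*}
and both bounds tend to zero. Thus, for $K\ge K_0$, the map $\Phi_K$ is holomorphic on this set and satisfies
\[
\|D_v\Phi_K-\mathcal L_{\lambda_0}\|\le\frac1{2C_0},\qquad\|\partial_\lambda\Phi_K\|\le C .
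\]
The first inequality gives, for $v$ and $\tilde v$ in the ball,
\begin{equation}\label{stab}
\|v-\tilde v\|\le2C_0\|\Phi_K(v,\lambda)-\Phi_K(\tilde v,\lambda)\| .
\end{equation}
By \eqref{tail}, we have $\|\Phi_K(w(\lambda),\lambda)\|\le Ce^{-\rho K}$ for real $\lambda$. Hence there is $c>0$ such that, for $|\lambda-\lambda_0|\le c\delta_K$ and $K_0$ large, the map $v\mapsto v-\mathcal L_{\lambda_0}^{-1}\Phi_K(v,\lambda)$ is a contraction of the ball. Its fixed point $w_K(\lambda)$ is holomorphic in $\lambda$.

Since $w$ is Lipschitz, we may decrease $c$ so that $w(\lambda)$ lies in the ball for real $\lambda$ in this disc. Then \eqref{stab} yields
\begin{equation}\label{approx}
\|w_K(\lambda)-w(\lambda)\|\le Ce^{-\rho K}\qquad\text{for real }\lambda .
\end{equation}
In particular, for real $\lambda$, the point $w_K(\lambda)$ is the unique zero of $\Phi_K(\cdot,\lambda)$ within distance $\delta_K$ of $w(\lambda)$. It therefore does not depend on $\lambda_0$.

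\textbf{Step 3: summation.} The difference $w_{2K}-w_K$ is bounded on the disc $|\lambda-\lambda_0|<c\delta_{2K}$, and it is $O(e^{-\rho K})$ on the real diameter by \eqref{approx}. By Lemma~\ref{lem:two}, it is $O(e^{-2\kappa K})$ on the disc of half the radius, for some fixed $\kappa>0$. Cauchy's estimates give
\[
\|\partial_\lambda^j(w_{2K}-w_K)(\lambda_0)\|\le C^{j+1}j!\,(K/\log K)^je^{-2\kappa K}.
\]
For $j\ge1$, we have $(K/\log K)^je^{-\kappa K}\le C^j(j/\log(j+2))^j$. This is clear for $K\le\sqrt{j+2}$. For larger $K$, it follows from $\log K\ge\frac12\log(j+2)$ and $K^je^{-\kappa K}\le(j/\kappa)^j$. Hence the series $w=w_{K_0}+\sum(w_{2K}-w_K)$, taken over $K=2^iK_0$, converges uniformly with all derivatives. Since $j^j\le e^jj!$, we obtain \eqref{gevrey}.
\end{proof}

\subsection{Optimality and realization}
Both constructions in this subsection drive a linear delay equation by the oscillator
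\begin{equation}\label{osc}
\dot\zeta=(i\lambda+1-|\zeta|^2)\zeta,\qquad\lambda>0,
\end{equation}
where we identify $\C$ with $\R^2$. Its only nonzero periodic orbit is the hyperbolic cycle $\zeta=e^{i\theta}$, $\theta=\lambda t$. The characteristic operators of the driven systems are block triangular, and the additional diagonal blocks are invertible at $z=0$. The resulting branches are therefore regular, with $\omega_\lambda=\lambda$ and the phase condition $\im\zeta(0)=0$.

\begin{proposition}\label{prop:sharp}
Couple \eqref{osc} to $\dot y(t)=-2y(t)+y(t-1)+2/(2-\zeta(t))$, with $y(t)\in\C$. At every $\lambda_0>0$, the periodic profile $y_\lambda$ satisfies
\[
\limsup_{j\to\infty}\bigg(\frac{(\log(j+2))^j}{(j!)^2}\,\big\|\partial_\lambda^jy_\lambda|_{\lambda=\lambda_0}\big\|_\infty\bigg)^{1/j}\ge\frac18 .
\]
\end{proposition}
\begin{proof}
For $k\ge0$, we have $\hat y_k(\lambda)=2^{-k}/d(ik\lambda)$, where $d(z)=z+2-e^{-z}$. The function $d$ has zeros at $-\log(2\pi m)+i(2\pi m-\frac\pi2)+o(1)$ as $m\to\infty$. For large $k$, there is thus a point $\lambda_k$ with $d(ik\lambda_k)=0$ and $|\lambda_k-\lambda_0|\le r_k:=2\log k/k$.

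Suppose that the claim fails. Then the $j$th Taylor coefficient of $\hat y_k$ at $\lambda_0$ is at most $C\big(j/(8\log(j+2))\big)^j$, with $C$ independent of $j$ and $k$. Let $p_k$ be the Taylor polynomial of degree $k-1$. On the disc $|\lambda-\lambda_0|\le4r_k$, we have $|p_k|\le Ck$ and $|d(ik\lambda)|\le Ck^8$. The entire function $d(ik\lambda)p_k(\lambda)-2^{-k}$ vanishes to order $k$ at $\lambda_0$ and equals $-2^{-k}$ at $\lambda_k$. The Schwarz lemma gives $2^{-k}\le Ck^94^{-k}$, which is false for large $k$.
\end{proof}

The class defined by \eqref{gevrey} is not quasi-analytic. We now show that delay equations make full use of this freedom. The series for $y$ below is a relative of the deformed exponential function from the theory of the pantograph equation \cite{MFB}.

\begin{theorem}\label{thm:real}
Let $\beta$ be a real $2\pi$-periodic function with $|\hat\beta_N|\le C\exp(-|N|^\gamma)$ for some $\gamma>\frac12$, for instance a Gevrey function of order less than two. Then there is an entire function $g$ on $\C^2$ with the following property. For every $\lambda>0$, the equation
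\begin{equation}\label{panto}
\dot y(t)=-2y(t)+\zeta(t)y(t-1)+2,\qquad\zeta(t)=e^{i\lambda t},
\end{equation}
has a unique bounded solution, this solution has period $2\pi/\lambda$, and the mean value of $\re\big[g(\overline{\zeta(t)},\lambda)\,y(t)\big]$ equals $\beta(\lambda)$.
\end{theorem}
\begin{proof}
The difference of two bounded solutions has supremum at most half of itself, which gives uniqueness. Substituting $y=\sum_{k\ge0}y_k\zeta^k$ gives $y_0=1$ and $(2+ik\lambda)y_k=e^{-i(k-1)\lambda}y_{k-1}$. Hence
\[
y_k=\frac{e^{-i\lambda k(k-1)/2}}{\pi_k(\lambda)},\qquad\pi_k(\lambda):=\prod_{m=1}^k(2+im\lambda),
\]
and the series converges. Write $\beta(\lambda)=\re\sum_{N\ge0}c_Ne^{-iN\lambda}$ and define
\[
g(\xi,\lambda):=\sum_{k\ge1}\xi^k\,\pi_k(\lambda)\sum_{l=0}^{k-1}c_{k(k-1)/2+l}\,e^{-il\lambda}.
\]
For $|\xi|,|\lambda|\le R$, the $k$th term is at most $CkR^k(2+kR)^ke^{kR}\exp\big(-(k(k-1)/2)^\gamma\big)$. Since $2\gamma>1$, the function $g$ is entire. Every integer $N\ge0$ has exactly one representation $N=k(k-1)/2+l$ with $0\le l<k$. The mean value of $g(\bar\zeta,\lambda)y$ is therefore $\sum_{N\ge0}c_Ne^{-iN\lambda}$.
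\end{proof}

\begin{corollary}\label{cor:periods}
For every compact set $Z\subset[1,3]$, there is an entire function $G$ such that the minimal periods of the nonconstant periodic solutions of $\dot x(t)=G(x(t),x(t-1))$ in $\R^6$ are exactly the numbers $2\pi/\omega$ with $\omega\in Z$.
\end{corollary}
\begin{proof}
We may assume that $Z$ is nonempty. On each arc of $\T\setminus Z$, take a bump function of Gevrey order $5/4$ that is positive exactly on that arc. Each bump has finite norm $\sup_j\|\beta^{(j)}\|_\infty/(j!)^{3/2}$. A sum with sufficiently small positive coefficients is a Gevrey function $\beta$ of order $3/2$ with zero set $Z+2\pi\Z$. Let $g$ be given by Theorem~\ref{thm:real}, and consider \eqref{osc} and the delay equation in \eqref{panto} together with
\[
\dot v=\re\big[g(\bar\zeta,\lambda)y\big],\qquad\dot r=0,\qquad\lambda:=2+\sin r .
\]
In the real coordinates of $(\zeta,y,v,r)$, the right-hand side extends to an entire map. Consider a periodic solution. If $\zeta\equiv0$, then $y\equiv1$ and $g(0,\lambda)=0$, so the solution is constant. Otherwise, $\zeta=e^{i\lambda t}$ after a time shift, and $y$ is the solution from Theorem~\ref{thm:real}. In that case $v$ is periodic if and only if $\beta(\lambda)=0$, that is, $\lambda\in Z$. The minimal period is then $2\pi/\lambda$.
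\end{proof}

Since $v$ can be chosen with mean zero and $r$ in $[-\frac\pi2,\frac\pi2]$, all these periods occur within one compact family of solutions. The local structure theory for analytic ordinary differential equations therefore has no counterpart for \eqref{DDE}.

\section{Applications to classes of delay equations}\label{sec:appl}

\subsection{Poincar\'e--Lindstedt series}
Consider \eqref{MG} with $a=-\mu\le0$ fixed and with the equilibrium translated to zero, so that
\[
f(y,\lambda)=b(\lambda)y+\sum_{m\ge2}f_m(\lambda)y^m .
\]
With $E(\omega):=(\mu+i\omega)e^{i\omega}$, equation \eqref{Phi} becomes
\begin{equation}\label{fourier}
E(k\omega)\,\hat u_k=\widehat{f(u,\lambda)}_k,\qquad k\in\Z .
\end{equation}
A \emph{Hopf point} is a pair $(\omega_0,\lambda_0)$ with $\omega_0>0$, $E(\omega_0)=b(\lambda_0)$ and $b'(\lambda_0)\ne0$. The \emph{Poincar\'e--Lindstedt series} is the formal solution
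\begin{equation}\label{PL}
u=\eps\cos\theta+\sum_{j\ge2}\eps^ju_j,\qquad\omega=\omega_0+\sum_{j\ge1}\eps^j\omega_j,\qquad\lambda=\lambda_0+\sum_{j\ge1}\eps^j\lambda_j
\end{equation}
of \eqref{fourier}, where the $u_j$ are real trigonometric polynomials without the modes $\pm1$.

This series exists and is unique. Indeed, $d_k:=E(k\omega_0)-b(\lambda_0)$ is nonzero for $k\ne\pm1$, because $|E|$ is strictly increasing on $[0,\infty)$. At order $\eps^j$, these modes therefore determine $u_j$. The mode $k=1$ determines $\omega_{j-1}$ and $\lambda_{j-1}$, because $b'(\lambda_0)\ne0$ and
\[
\im E'(\omega_0)=b(\lambda_0)\big(1+\mu/(\mu^2+\omega_0^2)\big)\ne0 .
\]
We say that \eqref{PL} \emph{converges} if it has a positive radius of convergence in $C(\T)\times\R^2$.

\begin{lemma}\label{lem:PL}
Suppose that $f$ is entire in $y$, that $f(\cdot,\lambda_0)$ is not affine, and that \eqref{PL} converges. Then $\omega\equiv\omega_0$ and
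\begin{equation}\label{identity}
\sum_{k\ge2}k\,\im E(k\omega_0)\,|\hat u_k|^2=0
\end{equation}
as a power series in $\eps$.
\end{lemma}
\begin{proof}
For each $k$, both sides of \eqref{fourier} are analytic in $\eps$ and have the same Taylor series. The sum of \eqref{PL} is thus an analytic branch for small $\eps>0$, and Theorem~\ref{thm:main} gives $\omega\equiv\omega_0$. The function $f(u,\lambda)u'$ is a derivative, so it has mean zero. By \eqref{fourier}, this mean equals $2\sum_{k\ge1}k\,\im E(k\omega_0)|\hat u_k|^2$. The term $k=1$ vanishes because $E(\omega_0)$ is real.
\end{proof}

\begin{theorem}\label{thm:f2}
If $f$ is entire in $y$ and $f_2(\lambda_0)\ne0$, then the Poincar\'e--Lindstedt series diverges.
\end{theorem}
\begin{proof}
We have $\hat u_2=\eps^2f_2(\lambda_0)/(4d_2)+O(\eps^3)$, and $\hat u_k=O(\eps^3)$ for $k\ge3$. The relation $\omega_0\cos\omega_0+\mu\sin\omega_0=0$ gives $\sin\omega_0\ne0$ and $\im E(2\omega_0)=-2\omega_0\sin^2\omega_0$. The coefficient of $\eps^4$ in \eqref{identity} is therefore nonzero, and Lemma~\ref{lem:PL} excludes convergence.
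\end{proof}

For $\mu>0$, this applies at all Hopf points of the positive equilibrium $\bar y$ for the Lasota--Wa\.zewska feedback $\lambda e^{-y}$. It also applies to Nicholson's feedback $\lambda ye^{-y}$, where $\bar y>2$ at a Hopf point, so that the second derivative does not vanish.

\subsection{Pure delay equations and Wright's equation}

\begin{theorem}\label{thm:odd}
Let $\phi$ be entire and real on $\R$, with $\phi(0)=0$ and $\phi'(0)=1$. The Poincar\'e--Lindstedt series of $\dot x(t)=-\alpha\phi(x(t-1))$ at $\alpha_0=\omega_0=\pi/2$ converges if and only if $\phi$ is odd.
\end{theorem}
\begin{proof}
Let $\phi$ be odd. Following Kaplan and Yorke \cite{KY}, fix $\omega=\pi/2$ and restrict to even functions with only odd harmonics. For odd $k$, the number $E(k\pi/2)=\frac\pi2ki^{k+1}$ is real, so \eqref{fourier} is an equation within this class. Write $u=\eps(\cos\theta+v)$ with $\hat v_{\pm1}=0$, and divide by $\eps$. The analytic implicit function theorem gives a solution $(v,\alpha)$ that is analytic in $\eps$. By uniqueness, its Taylor series is \eqref{PL}.

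Now let $\phi_{2m}y^{2m}$ be the lowest nonzero even term of $\phi$, and suppose that \eqref{PL} converges. Let $u^e$ be the part of $u$ with even harmonics, and put $g(\theta):=\cos^{2m}\theta$. The part of $\phi(u)$ with even harmonics is
\[
(1+O(\eps^2))\,u^e+\phi_{2m}\eps^{2m}g+O(\eps^{2m+1}).
\]
Since $d_{2j}=\frac\pi2(1+2ij(-1)^j)$, equation \eqref{fourier} gives $u^e=O(\eps^{2m})$ and
\[
\hat u_{2j}=-\frac{\phi_{2m}\,\hat g_{2j}}{1+2ij(-1)^j}\,\eps^{2m}+O(\eps^{2m+1}).
\]
We have $\im E(k\pi/2)=\frac\pi2k\cos(k\pi/2)$, which vanishes for odd $k$. The coefficient of $\eps^{4m}$ in \eqref{identity} is therefore a nonzero multiple of
\[
\Sigma:=\sum_{k\in\Z}\Big(1-\frac1{1+k^2}\Big)\hat g_k^{\,2}\,e^{ik\pi/2}=R(\tfrac\pi2)-(\Gamma*R)(\tfrac\pi2).
\]
Here $R(\theta):=\sum_k\hat g_k^{\,2}e^{ik\theta}$, and $\Gamma$ is the Green function of $1-d^2/d\theta^2$ on $\T$, which is positive and has integral one. The function $R$ is the autocorrelation of $g$, so
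\[
R(\theta)=\frac1{2\pi}\int_0^{2\pi}g(\sigma+\tfrac\theta2)\,g(\sigma-\tfrac\theta2)\,d\sigma=\frac{4^{-m}}{2\pi}\int_0^{2\pi}(\cos\theta+\cos2\sigma)^{2m}\,d\sigma .
\]
This is a nonconstant polynomial in $\cos^2\theta$ with positive coefficients, and it attains its minimum at $\theta=\pi/2$. Hence $\Sigma<0$, which contradicts \eqref{identity}.
\end{proof}

A periodic solution of \eqref{W} is \emph{slowly oscillating} if it has two zeros per minimal period and consecutive zeros are more than one apart. We use three known facts. First, for every $\alpha>\pi/2$ there is exactly one such solution up to time shifts. This is Jones' conjecture, whose proof was completed by Jaquette \cite{Jaq}. Second, for $\alpha$ in a compact subset of $(\pi/2,\infty)$, their profiles and frequencies form a compact set \cite{N75}. Third, near $\alpha=\pi/2$ they are the solutions of the Hopf branch, along which \cite{CMP,vdBJ}
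\[
\alpha=\frac\pi2+\frac{3\pi-2}{40}\eps^2+o(\eps^2),\qquad\omega=\frac\pi2-\frac{\eps^2}{20}+o(\eps^2).
\]

\begin{corollary}\label{cor:wright}
The slowly oscillating periodic solutions of \eqref{W} form a simple branch over $(\pi/2,\infty)$, and this branch is nowhere analytic. Its Poincar\'e--Lindstedt series at $\alpha=\pi/2$ diverges.
\end{corollary}
\begin{proof}
Normalize the phase by $u(0)=0<u'(0)$. By uniqueness and compactness, the solutions depend continuously on $\alpha$. Their zeros are simple by \eqref{W}, so all nearby solutions are slowly oscillating as well. The branch is thus simple. It is not isochronous by the third fact, so Theorem~\ref{thm:main} applies. The last claim follows from Theorem~\ref{thm:odd}.
\end{proof}

By Remark~\ref{rem:phase}, there is thus no interval on which a point of the slowly oscillating orbit can be chosen in $C([-1,0],\R)$ as an analytic function of $\alpha$.

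\subsection{The Mackey--Glass equation}
Fix $\mu>0$ and consider
\begin{equation}\label{mg}
\dot x(t)=-\mu x(t)+\frac{\beta\,x(t-1)}{1+x(t-1)^p},
\end{equation}
with bifurcation parameter $\beta>\mu$ and positive equilibrium $\bar x$. Put $\nu=1/p$, $\lambda=p(1-\mu/\beta)$ and $x=\bar x(1+\nu v)$. This analytic change of variables gives $\dot v(t)=-\mu v(t)+f(v(t-1),\lambda)$ with
\begin{equation}\label{mgf}
f(v,\lambda)=\mu\,\frac{v-\lambda e_\nu(v)}{1+\nu\lambda e_\nu(v)},\qquad e_\nu(v):=(1+\nu v)^{1/\nu}-1=\sum_{m\ge1}\frac{v^m}{m!}\prod_{l=1}^{m-1}(1-l\nu).
\end{equation}
Here $b(\lambda)=\mu(1-\lambda)$ does not depend on $\nu$. The first Hopf point has $\omega_0\in(\frac\pi2,\pi)$ and $\lambda_0=1+\sqrt{1+\omega_0^2/\mu^2}$, and it occurs in \eqref{mg} exactly when $p>\lambda_0$. The feedback is not entire, but we can transfer divergence from the limit $p=\infty$ by an argument due to P\'erez-Marco \cite{PM}.

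\begin{theorem}\label{thm:mg}
For every $\mu>0$ and almost every $p>\lambda_0$, the Poincar\'e--Lindstedt series of \eqref{mg}, written in the variables \eqref{mgf}, diverges.
\end{theorem}
\begin{proof}
By \eqref{mgf}, the coefficient $f_m(\lambda)$ is a polynomial in $\lambda$ and $\nu$, of degree at most $m-1$ in $\nu$. The recursion for \eqref{PL} expresses $u_{j+1}$, $\omega_j$ and $\lambda_j$ as polynomials in the derivatives of $f_2,f_3,\dots$ at $\lambda_0$. Give these derivatives of $f_m$ the weight $m-1$. Rescaling $v$ and $\eps$ by a common factor shows that the polynomials are homogeneous of weight $j$. Hence $u_{j+1}(\theta)$, $\omega_j$ and $\lambda_j$ are polynomials in $\nu$ of degree at most $j$.

Suppose that the series converges for a set of $\nu\in(0,1/\lambda_0)$ of positive measure. Then there is a constant $C$ such that $\|u_{j+1}\|_\infty+|\omega_j|+|\lambda_j|\le C^j$ for all $j\ge1$ on a subset of positive measure. By Lemma~\ref{lem:remez}, the same bounds hold at $\nu=0$ with a larger constant. At $\nu=0$, however, the feedback $f=\mu(v-\lambda(e^v-1))$ is entire and $f_2(\lambda_0)=-\mu\lambda_0/2\ne0$. This contradicts Theorem~\ref{thm:f2}.
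\end{proof}

\section{Conclusion and outlook}\label{sec:concl}
Branches of periodic solutions of analytic delay equations are in general not analytic. For scalar equations of Mackey--Glass type with entire, non-affine feedback, a constant ratio of period to delay is the only exception. For arbitrary analytic systems with one delay, \eqref{gevrey} is the optimal replacement. Both facts come from the behaviour of the periodic problem at complex frequencies. We close with three problems that our arguments do not settle.
\begin{enumerate}
\item Corollary~\ref{cor:wright} concerns the branch as a curve of functions. We have not shown that the period alone is a non-analytic function of $\alpha$, nor that the series for $\omega$ in \eqref{PL} diverges by itself.
\item For \eqref{mg}, we prove divergence only at the Hopf point and only for almost every exponent. Does Theorem~\ref{thm:main} hold for meromorphic feedback? The continuation in Proposition~\ref{prop:entire} stops when the solution meets a pole.
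\item The examples in Section~\ref{sec:reg} are systems. Is the bound \eqref{gevrey} attained by Wright's equation, and can the periods of a scalar or a polynomial equation form a Cantor set?
\end{enumerate}

\appendix
\section{Classical tools}\label{app}

\begin{lemma}[Two-constants theorem \cite{Ransford}]\label{lem:two}
Let $D\subset\C$ be an open disc, let $E\subset D$ be a closed disc or segment with more than one point, and let $D'$ be relatively compact in $D$. There is $\vartheta\in(0,1)$, which is unchanged by translating and scaling the configuration, such that
\[
\sup_{D'}\|h\|\le\Big(\sup_E\|h\|\Big)^{\vartheta}\Big(\sup_D\|h\|\Big)^{1-\vartheta}
\]
for every bounded holomorphic function $h$ on $D$ with values in a Banach space.
\end{lemma}

\begin{lemma}[Bernstein, see \cite{Siciak}]\label{lem:bernstein}
Let $h(t,s)$ be defined on a product of open real intervals. Suppose that, in each variable and for every real value of the other, $h$ extends holomorphically to a fixed complex neighbourhood of the interval, with a uniform bound. Then $h$ is real-analytic.
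\end{lemma}

\begin{lemma}\label{lem:curve}
If $0$ is a non-isolated point of a real-analytic set $\mathcal Z\subset\R^m$, then there is an injective analytic arc $\gamma:(-\eps,\eps)\to\mathcal Z$ with $\gamma(0)=0$.
\end{lemma}
\begin{proof}
The curve selection lemma \cite{Loj} gives a nonconstant analytic arc with $\gamma(0)=0$ and $\gamma(r)\in\mathcal Z$ for $r\ge0$. Reparametrize it so that one coordinate is $\pm r^k$. Then replace $r^d$ by $r$, where $d$ is the greatest common divisor of all exponents occurring in $\gamma$. By the identity theorem, the new arc lies in $\mathcal Z$ for small $r$ of both signs. If the new exponent $k/d$ is odd, the arc is injective. If it is even, some odd exponent occurs, so $\gamma(r)\ne\gamma(-r)$ for small $r\ne0$, and the arc is injective as well.
\end{proof}

\begin{lemma}[Remez inequality \cite{BE}]\label{lem:remez}
If $P$ is a real polynomial of degree at most $j$ and $E$ is a subset of positive measure of a compact interval $J$, then $\sup_J|P|\le(4|J|/|E|)^j\sup_E|P|$.
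\end{lemma}

\end{document}
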